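\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\N}{{\bf N}}
\newcommand{\Ha}{{\cal H}}
\newcommand{\SH}{{\cal SH}}
\newcommand{\tJ}{\tilde{\cal J}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\bp}{\noindent{\bf Proof.}\hspace{2mm}}
\newcommand{\qe}{\hfill{\rm Q.E.D.}\medskip}

\title{A short proof of the existence of $n$ closed characteristics\\
on symmetric convex hypersurfaces in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
{\it Liu, Long and Zhu proved that a centrally symmetric compact convex $C^2$
hypersurface in $\R^{2n}$ with non-vanishing Gaussian curvature carries at
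least $n$ closed characteristics. We deduce this from the minimax theorem of
Ekeland and Hofer by an elementary count. No Maslov-type index, splitting
number or symplectic normal form is needed.}
\end{abstract}

\section{Introduction and main result.}

This paper gives a short proof of the multiplicity theorem for closed
characteristics on centrally symmetric convex hypersurfaces. Write $\Ha(2n)$
for the class of compact $C^2$ hypersurfaces $\Sigma\subset\R^{2n}$ which have
non-vanishing Gaussian curvature and bound a convex body with $0$ in its
interior. Let $\SH(2n)$ consist of those with $\Sigma=-\Sigma$. A {\bf closed
characteristic} on $\Sigma$ is a periodic solution of
\begin{equation}\label{char}
\dot x=JN_\Sigma(x),\qquad x(t)\in\Sigma,\qquad
J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix},
\end{equation}
where $N_\Sigma$ is the outer unit normal. Two of them are {\bf geometrically
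distinct} when their images differ. The set of these images is denoted by
$\tJ(\Sigma)$, and its cardinality by $^\#\tJ(\Sigma)$.

P. Rabinowitz \cite{Ra} and A. Weinstein \cite{We} showed in 1978 that
$\tJ(\Sigma)$ is not empty. For $n\ge2$, a second closed characteristic was
found by I. Ekeland and L. Lassoued \cite{EL}, I. Ekeland and H. Hofer
\cite{EH}, and A. Szulkin \cite{Sz}. Y. Long and C. Zhu \cite{LZ} raised the
bound to $[n/2]+1$ with their common index jump theorem. An ellipsoid
$\sum_k(p_k^2+q_k^2)/a_k=1$ with pairwise irrational ratios $a_j/a_k$ has
exactly $n$ closed characteristics, so the following result of C. Liu, Y. Long
and C. Zhu is sharp.

\begin{Th}\label{main} {\rm (Theorem 1.1 of \cite{LLZ})}
If $\Sigma\in\SH(2n)$, then $^\#\tJ(\Sigma)\ge n$.
\end{Th}

The proof in \cite{LLZ} combines the Ekeland--Hofer theorem with the
Maslov-type iteration theory, the common index jump theorem, and an inequality
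for the splitting numbers of a second iterate (Lemma 4.1 there). V. Ginzburg
and L. Macarini \cite{GM} generalized the result by Floer theory. They use the
index recurrence theorem of \cite{GG} and a version of the same inequality.
More recently E. \c Cineli, V. Ginzburg and B. G\"urel \cite{CGG} obtained $n$
orbits on smooth dynamically convex hypersurfaces without symmetry, using
filtered symplectic homology, the Smith inequality and a refined recurrence
theorem.

Of all these tools we keep only the Ekeland--Hofer theorem. Suppose
$\tJ(\Sigma)$ is finite. The argument has three steps.

$1^\circ$ The Ekeland--Hofer theorem gives, for each $k\ge1$, a periodic orbit
whose Ekeland index $i$ and nullity $\nu$ satisfy $i\le 2k-2<i+\nu$. The
periods of these orbits, which need not be minimal, are all different.

$2^\circ$ Take finitely many positive definite linear Hamiltonian systems with
periods $h_j$. We find integers $d$ and $M_j$ such that the index of the $j$-th
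system is at most $d-2n$ at time $(M_j-1)h_j$ and at least $d$ at time
$(M_j+1)h_j$. By monotonicity of the index, $(M_j-1)h_j$ and $M_jh_j$ are then
the only multiples of $h_j$ at which $[i,i+\nu)$ can meet $[d-2n,d)$.

$3^\circ$ Along a symmetric orbit the linearized system has half the period of
the orbit, and we take this half period as $h_j$. The orbit closes up at just
one of the two times in $2^\circ$, so it accounts for at most one of the $n$
even integers in $[d-2n,d)$. A pair of distinct orbits $\pm x$ accounts for at
most two.

\medskip
The simplification comes from running the jump argument on the half period. In
\cite{LLZ} and \cite{GM} the main point is to bound $i+\nu$ for the iterate of
a symmetric orbit just before the jump. Here monotonicity bounds it by the
index half a period later. Thus no nullity has to be computed, and the two
indices in $2^\circ$ are found by counting fractions in intervals.

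The other ideas are borrowed. Lemmas \ref{mono} and \ref{bott} are classical
facts due to Ekeland (\cite{Ek1}, and \S\S I.4--I.5 of \cite{Ek2}), who adapted
the method of R. Bott \cite{Bo}. We include their proofs. Proposition
\ref{jump} is a weak form of the common index jump theorem, and the use of
simultaneous approximation comes from \cite{LZ}. The deduction of Corollary
\ref{two} from it appears, for full periods, in \S4 of W. Wang's paper
\cite{Wa}. The division into symmetric orbits and pairs, and the half
periodicity of the linearized system, are taken from \cite{LLZ}.

Step $2^\circ$ is carried out in \S2. The Ekeland--Hofer theorem is stated in
\S3, and Theorem \ref{main} is proved in \S4. Throughout, $\N=\{1,2,\ldots\}$,
and $(\cdot,\cdot)$ is the standard Hermitian product on $\C^{2n}$.

\section{The Ekeland index and its iteration.}

\subsection{The index and its monotonicity.}

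Let $B(t)$, $t\in\R$, be a continuous path of real symmetric positive definite
$2n\times2n$ matrices, and consider
\begin{equation}\label{lin}
\dot z=JB(t)z .
\end{equation}
For $T>0$ and $|\omega|=1$, put
$E_T(\omega)=\{x\in H^1([0,T],\C^{2n})\mid x(T)=\omega x(0)\}$. On this space
define the Hermitian form
\begin{equation}\label{form}
Q_T(x,y)=\int_0^T\{(J\dot x,y)+(B^{-1}J\dot x,J\dot y)\}\,dt
=\int_0^T(x+B^{-1}J\dot x,\,J\dot y)\,dt,
\end{equation}
and write $Q_T(x)=Q_T(x,x)$. It is a compact perturbation of a coercive form.
Hence $E_T(\omega)$ splits $Q_T$-orthogonally into a negative space, the
kernel and a positive space, and the first two have finite dimension.

Let $x$ be in the kernel. Testing (\ref{form}) with functions $y$ that vanish
at $0$ and $T$ shows that $x+B^{-1}J\dot x$ is a constant $c$. For general $y$
we then get $(c,(\omega-1)Jy(0))=0$. Therefore
\begin{equation}\label{ker}
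x-c\ \mbox{ solves (\ref{lin}),}\qquad\mbox{and } c=0\mbox{ if }\omega\ne1 .
\end{equation}

The constants lie in the kernel of $Q_T$ on $E_T(1)$. The {\bf Ekeland index}
$i(T)$ and {\bf nullity} $\nu(T)$ of $B$ are the index and nullity of $Q_T$ on
$E_T(1)/\{\mbox{constants}\}$. This agrees with \S I.4 of \cite{Ek2}, where the
real form is written in the variable $u=\dot x$, an $L^2$ function of mean
zero. Note that $i(T)$ is also the index of $Q_T$ on $E_T(1)$.

\begin{Lemma}\label{mono}
If $0<S<T$, then $i(S)+\nu(S)\le i(T)$.
\end{Lemma}

\bp We work modulo constants. Let $V$ be the sum of the negative space and the
kernel of $Q_S$ on $E_S(1)$, so that $\dim V=i(S)+\nu(S)$. Extend each $x\in V$
to $[0,T]$ by the constant value $x(S)$. Then $x\in E_T(1)$ and
$Q_T(x)=Q_S(x)\le0$.

If $x$ has no component in the negative space of $Q_T$, it must lie in the
kernel of $Q_T$. By (\ref{ker}), $JB(x-c)=\dot x=0$ on $(S,T)$. The solution
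$x-c$ of (\ref{lin}) thus vanishes on $(S,T)$, hence everywhere, and $x$ is
constant. So $V$ projects injectively into the negative space of $Q_T$. \qe

\subsection{Bott's formula.}

Suppose now that $B$ has period $h>0$. Replacing $B(t)$ by $hB(ht)$ and $x(t)$
by $x(ht)$ turns $Q_T$ into $Q_{T/h}$, so we may take $h=1$. For $\theta\in\R$
let $b(\theta)$ be the index of $Q_1$ on $E_1(e^{2\pi\ii\,\theta})$. The
function $b\ge0$ has period $1$.

\begin{Lemma}\label{bott}
{\rm (a)} For every $m\in\N$ we have $i(m)=\sum_{l=0}^{m-1}b(l/m)$.

{\rm (b)} There are $0=\theta_0<\theta_1<\cdots<\theta_s=1$ such that $b$ has a
constant value $b_r$ on each interval $(\theta_{r-1},\theta_r)$.

{\rm (c)} Both $b_1$ and $b_s$ are at least $b(0)+n$.
\end{Lemma}

\bp (a) View $E_m(1)$ as a space of $m$-periodic functions. The shift
$x\mapsto x(\cdot+1)$ preserves $Q_m$, and its $m$-th power is the identity. So
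$E_m(1)$ is the $Q_m$-orthogonal sum of its eigenspaces, with eigenvalues
$\omega^m=1$. Restriction to $[0,1]$ identifies the $\omega$-eigenspace with
$E_1(\omega)$, and $Q_m$ with $mQ_1$.

(b) For $y\in E_1(1)$ and $\phi\in\R$, set
$q_\phi(y)=Q_1(e^{\ii\,\phi t}y)$. The index of $q_{2\pi\theta}$ is
$b(\theta)$, and
\begin{equation}\label{exp}
\begin{split}
q_\phi(y)=Q_1(y)&+\phi\int_0^1\{(\ii\,Jy,y)
+2\,{\rm Re}\,(B^{-1}J\dot y,\ii\,Jy)\}\,dt\\
&+\phi^2\int_0^1(B^{-1}Jy,Jy)\,dt .
\end{split}
\end{equation}
These Fredholm forms depend norm-continuously on $\phi$, so their index is
locally constant wherever their kernel is zero. By (\ref{ker}), for
$0<\theta<1$ the kernel of $q_{2\pi\theta}$ is zero unless
$e^{2\pi\ii\,\theta}$ is an eigenvalue of the time-one map of (\ref{lin}). This
excludes at most $2n$ values of $\theta$.

(c) Let $W$ be the negative space of $Q_1$ on $E_1(1)$. It has dimension
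$b(0)$, and $Q_1(w)\le-a\|w\|^2$ on $W$ for some $a>0$, where $\|\cdot\|$ is
the $H^1$ norm. Given $\phi\ne0$, let $V$ be the $n$-dimensional space of
constants $v$ with $\ii\,Jv=-({\rm sign}\,\phi)v$. Then $V\cap W=0$ and
$Q_1(w+v)=Q_1(w)$. By (\ref{exp}) there is a constant $K$, independent of
$\phi$, such that
$$
q_\phi(w+v)\le-a\|w\|^2-|\phi||v|^2+K|\phi|\,\|w\|(\|w\|+|v|)
+K\phi^2(\|w\|^2+|v|^2).
$$
Since $K\|w\||v|\le\frac12|v|^2+\frac12K^2\|w\|^2$, the form $q_\phi$ is
negative definite on $W\oplus V$ when $|\phi|$ is small. Hence
$b(\theta)\ge b(0)+n$ for all small $\theta\ne0$ of either sign. \qe

\subsection{A common jump.}

Let $B_1,\ldots,B_q$ be paths as above, with periods $h_1,\ldots,h_q$. Denote
the index and nullity of $B_j$ by $i_j(T)$ and $\nu_j(T)$.

\begin{Prop}\label{jump}
There are integers $d\ge2n$ and $M_1,\ldots,M_q\ge2$ such that, for every $j$,
$$
i_j((M_j-1)h_j)\le d-2n\qquad\mbox{and}\qquad i_j((M_j+1)h_j)\ge d .
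$$
\end{Prop}

\bp Rescale each $h_j$ to $1$. We omit the subscript $j$; only $\epsilon$ and
$d$ below are common to all $j$. With the notation of Lemma \ref{bott}, put
$$
\Delta=\sum_{r=1}^sb_r(\theta_r-\theta_{r-1}),
$$
which is positive by part (c). Choose $\epsilon>0$ so that, for every $j$,
\begin{equation}\label{eps}
2\epsilon\sum_{r=1}^sb_r<1,\qquad
2\epsilon<\min\{\theta_r,1-\theta_r\}\quad\mbox{for }0<r<s .
\end{equation}
Dirichlet's theorem on simultaneous approximation gives arbitrarily large
integers $d$ such that, for all $j$ and $0\le r\le s$,
$$
|d\theta_r/\Delta-p_r|<\epsilon\qquad\mbox{for some }p_r\in\Z .
$$
Here $p_0=0$. Set $M=p_s$, and take $d\ge2n$ so large that $M\ge2$ for every
$j$. The integer $\sum_rb_r(p_r-p_{r-1})$ differs from $d$ by at most
$2\epsilon\sum_rb_r<1$. Hence
\begin{equation}\label{sum}
\sum_{r=1}^sb_r(p_r-p_{r-1})=d .
\end{equation}
Since $|M-d/\Delta|<\epsilon$, we also have $|M\theta_r-p_r|<2\epsilon$. By
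(\ref{eps}) this gives
$$
p_r-1<(M-1)\theta_r<p_r<(M+1)\theta_r<p_r+1\qquad\mbox{for }0<r<s .
$$
So none of $\theta_1,\ldots,\theta_{s-1}$ is a fraction with denominator
$M\pm1$, and the number of such fractions in the open interval $(0,\theta_r)$
is as follows.
$$
\begin{array}{c|ccc}
 & r=0 & 0<r<s & r=s\\ \hline
\mbox{fractions } l/(M+1) & p_0 & p_r & p_s\\
\mbox{fractions } l/(M-1) & p_0 & p_r-1 & p_s-2
\end{array}
$$
Successive differences count the fractions in $(\theta_{r-1},\theta_r)$. Lemma
\ref{bott}(a) and (\ref{sum}) therefore yield, also when $s=1$,
$$
i(M+1)=b(0)+d,\qquad i(M-1)=b(0)+d-b_1-b_s .
$$
The first number is at least $d$. By Lemma \ref{bott}(c), the second is at most
$d-2n$. \qe

\begin{Cor}\label{two}
Let $d$ and $M_j$ be as in Proposition \ref{jump}, and let $d-2n\le e<d$. If
$m\in\N$ satisfies $i_j(mh_j)\le e<i_j(mh_j)+\nu_j(mh_j)$, then
$m\in\{M_j-1,M_j\}$.
\end{Cor}

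\bp We apply Lemma \ref{mono}. If $m\ge M_j+1$, then
$i_j(mh_j)\ge i_j((M_j+1)h_j)\ge d>e$. If $m\le M_j-2$, then
$i_j(mh_j)+\nu_j(mh_j)\le i_j((M_j-1)h_j)\le d-2n\le e$. \qe

\section{The variational setting.}

Let $\Sigma\in\Ha(2n)$, let $\rho$ be the gauge function of the body it bounds,
and fix $1<\alpha<2$. Away from $0$, the function $H=\rho^\alpha$ is $C^2$ with
positive definite Hessian. Up to reparametrization, the closed characteristics
are the periodic solutions of
\begin{equation}\label{ham}
\dot x=JH'(x),\qquad x(t)\in\Sigma .
\end{equation}
If $x$ is such a solution and $T>0$ is any of its periods, let $i(x,T)$ and
$\nu(x,T)$ be the Ekeland index and nullity of $B(t)=H''(x(t))$ at time $T$.
They do not change when $x$ is shifted in time.

We recall the setting of Chapter V of \cite{Ek2}. The Clarke--Ekeland dual
action is
$$
f(u)=\int_0^1\Big\{\frac12(Ju,\Pi u)+H^*(-Ju)\Big\}\,dt,
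$$
defined for $u\in L^{\alpha/(\alpha-1)}(\R/\Z,\R^{2n})$ of mean zero. Here
$\Pi u$ is the primitive of $u$ with mean zero, and $H^*$ is the Legendre
transform of $H$. The nonzero critical points of $f$ are the functions
$u=\dot z$, where $z(t)=T^{-1/(2-\alpha)}x(Tt)$ and $x$ is a $T$-periodic
solution of (\ref{ham}). The index $i(u)$ and nullity $\nu(u)$ of such a point
are those of the path $H''(z(t))=TH''(x(Tt))$ at time $1$. By the rescaling in
\S2.2 they equal $i(x,T)$ and $\nu(x,T)$. Euler's identity
$(H'(z),z)=\alpha H(z)$ gives
\begin{equation}\label{val}
f(u)=-\Big(1-\frac\alpha2\Big)T^{-\alpha/(2-\alpha)} .
\end{equation}
Let $c_k$ be the infimum of all $c<0$ for which $\{f\le c\}$ has
Fadell--Rabinowitz $S^1$-index at least $k$. The next theorem, which involves
no symmetry, is the one result of critical point theory that we use.

\begin{Th}\label{EH} {\rm (Ekeland and Hofer \cite{EH}; Proposition V.3.3 and
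Theorem V.3.4 of \cite{Ek2})} Let $\Sigma\in\Ha(2n)$.

{\rm (a)} For each $k\in\N$, $f$ has a nonzero critical point $u$ with
$f(u)=c_k$ and $i(u)\le2k-2\le i(u)+\nu(u)-1$.

{\rm (b)} If $\tJ(\Sigma)$ is finite, then $c_1<c_2<c_3<\cdots$.
\end{Th}

By (\ref{val}), different critical values come from different periods. So if
$\tJ(\Sigma)$ is finite, there are pairwise different numbers $T_k>0$ and
$T_k$-periodic solutions $y_k$ of (\ref{ham}) such that
\begin{equation}\label{car}
i(y_k,T_k)\le2k-2<i(y_k,T_k)+\nu(y_k,T_k),\qquad k\in\N .
\end{equation}

\section{Proof of the main result.}

Let $\Sigma\in\SH(2n)$. We may assume that $\tJ(\Sigma)$ is finite. Since $H$
is even, $H''(-x)=H''(x)$, and $-x$ solves (\ref{ham}) whenever $x$ does. Thus
the antipodal map acts on $\tJ(\Sigma)$, say with $q_1$ fixed elements and
$q_2$ exchanged pairs, and
$$
{}^\#\tJ(\Sigma)=q_1+2q_2 .
$$
Choose solutions $x_1,\ldots,x_{q_1}$ representing the fixed elements, and
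solutions $x_{q_1+1},\ldots,x_{q_1+q_2}$ representing one member of each pair.
Let $\tau_j$ be the minimal period of $x_j$.

If $j\le q_1$, then $x_j(a)=-x_j(0)$ for some $a\in(0,\tau_j)$. Uniqueness of
solutions gives $x_j(t+a)=-x_j(t)$ for all $t$. Hence $2a$ is a period, and
$2a=\tau_j$. It follows that $B_j(t)=H''(x_j(t))$ has the period
$$
h_j=\begin{cases}\tau_j/2,& j\le q_1,\\ \tau_j,& j>q_1.\end{cases}
$$
Apply Proposition \ref{jump} to the paths $B_j$ with these periods, to obtain
$d$ and the $M_j$.

As $d\ge2n$, exactly $n$ values of $k\in\N$ satisfy $d-2n\le2k-2<d$. Take one
of them. Up to sign and time shift, the solution $y_k$ in (\ref{car}) is some
$x_j$, and $T_k$ is a multiple of $\tau_j$. So $T_k=mh_j$ with $m\in\N$, and
$m$ is even if $j\le q_1$. Moreover $i(y_k,T_k)=i_j(mh_j)$ and
$\nu(y_k,T_k)=\nu_j(mh_j)$. By (\ref{car}) and Corollary \ref{two}, $m$ is
$M_j-1$ or $M_j$.

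Only one of these two integers is even. Each $j\le q_1$ therefore allows one
value of $T_k$, and each $j>q_1$ allows two. The $n$ numbers $T_k$ are pairwise
different, so
$$
n\le q_1+2q_2={}^\#\tJ(\Sigma).
$$
This proves Theorem \ref{main}. \qe

\begin{thebibliography}{CGG}

\bibitem[Bo]{Bo} R. Bott, On the iteration of closed geodesics and the Sturm
intersection theory. {\it Comm. Pure Appl. Math.} 9 (1956).

\bibitem[CGG]{CGG} E. \c Cineli, V. L. Ginzburg and B. Z. G\"urel, Closed
orbits of dynamically convex Reeb flows: towards the HZ- and multiplicity
conjectures. arXiv:2410.13093.

\bibitem[Ek1]{Ek1} I. Ekeland, Une th\'eorie de Morse pour les syst\`emes
hamiltoniens convexes. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1
(1984).

\bibitem[Ek2]{Ek2} I. Ekeland, {\it Convexity Methods in Hamiltonian
Mechanics}. Springer, Berlin, 1990.

\bibitem[EH]{EH} I. Ekeland and H. Hofer, Convex Hamiltonian energy surfaces
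and their periodic trajectories. {\it Comm. Math. Phys.} 113 (1987).

\bibitem[EL]{EL} I. Ekeland and L. Lassoued, Multiplicit\'e des trajectoires
ferm\'ees de syst\`emes hamiltoniens convexes. {\it Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire} 4 (1987).

\bibitem[GG]{GG} V. L. Ginzburg and B. Z. G\"urel, Lusternik--Schnirelmann
theory and closed Reeb orbits. {\it Math. Z.} 295 (2020). arXiv:1601.03092.

\bibitem[GM]{GM} V. L. Ginzburg and L. Macarini, Dynamical convexity and closed
orbits on symmetric spheres. {\it Duke Math. J.} 170 (2021). arXiv:1912.04882.

\bibitem[LLZ]{LLZ} C. Liu, Y. Long and C. Zhu, Multiplicity of closed
characteristics on symmetric convex hypersurfaces in $\R^{2n}$. {\it Math.
Ann.} 323 (2002). arXiv:math/0109171.

\bibitem[LZ]{LZ} Y. Long and C. Zhu, Closed characteristics on compact convex
hypersurfaces in $\R^{2n}$. {\it Ann. of Math.} 155 (2002).
arXiv:math/0109116.

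\bibitem[Ra]{Ra} P. Rabinowitz, Periodic solutions of Hamiltonian systems.
{\it Comm. Pure Appl. Math.} 31 (1978).

\bibitem[Sz]{Sz} A. Szulkin, Morse theory and existence of periodic solutions
of convex Hamiltonian systems. {\it Bull. Soc. Math. France} 116 (1988).

\bibitem[Wa]{Wa} W. Wang, Stability of closed characteristics on symmetric
compact convex hypersurfaces in $\R^{2n}$. arXiv:0812.0041.

\bibitem[We]{We} A. Weinstein, Periodic orbits for convex Hamiltonian systems.
{\it Ann. of Math.} 108 (1978).

\end{thebibliography}

\end{document}
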